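# A short proof of spectral projector bounds on the three-dimensional torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Germain, Rydin Myerson and Pezzi obtained the conjectured $L^2\to L^p$ bounds for spectral projectors on the square three-dimensional torus, in a large range of exponents and window widths. We give a short proof of their theorem, in a somewhat larger range. Beyond textbook material, it uses only $\ell^2$ decoupling. The $\epsilon$-loss is removed by decoupling in two steps, a counting argument of Gauss replaces Huxley's lattice point theorem, and a $3\times3$ matrix computation replaces Guo's exponential sum theorem. A final section recovers their result for general tori.*

## 1. Introduction

Let $\mathbb T=\mathbb R^3/\Gamma$ be a flat torus, and let $\Lambda$ be the lattice dual to $\Gamma$. The Laplacian on $\mathbb T$ is diagonalized by the characters $e(k\cdot x)=e^{2\pi i k\cdot x}$, $k\in\Lambda$. The *square torus* is the case $\Gamma=\Lambda=\mathbb Z^3$. Varying $\Gamma$ is equivalent to varying the quadratic form which defines the Laplacian on $\mathbb R^3/\mathbb Z^3$.

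### 1.1. The conjecture

For $\lambda>1$ and $\lambda^{-1}\le\delta\le1$, let $P_{\lambda,\delta}$ be the orthogonal projector on the frequencies in
$$\mathcal A=\{k\in\Lambda:\ \big||k|-\lambda\big|<\delta\}.$$
Germain and Rydin Myerson [GM] conjectured that
$$\|P_{\lambda,\delta}\|_{L^2\to L^p}\lesssim_{\Gamma,p}(\lambda\delta)^{\frac12-\frac1p}+\lambda^{1-\frac3p}\delta^{\frac12},\tag{1.1}$$
with an extra factor $\lambda^\epsilon$ (an *$\epsilon$-loss*) in some boundary cases. The two terms come from functions concentrating near a closed geodesic and near a point, respectively.

### 1.2. Known results

- The case $\delta=1$ is Sogge's theorem [So].
- Exponential sums and decoupling were brought to bear on (1.1) in [BSSY], [Hi] and [GM], and in dimension two in [DG].
- For $p\le4$ and $\delta>\lambda^{-1+\kappa}$, the bound is due to Pezzi [Pe], who extended a bilinear argument of Blair, Huang and Sogge [BHS].
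- The main theorem of Germain, Rydin Myerson and Pezzi [GMP] gives (1.1) on the square torus, for any $\kappa>0$, if
$$\delta>\begin{cases}
\lambda^{-1+\kappa}&2\le p\le4,\\
\lambda^{-\frac{316-27p}{104(p-2)}+\kappa}&4<p\le\frac{235}{52},\\
\lambda^{\frac p2-3+\kappa}&\frac{235}{52}\le p<\frac{389}{79},\\
\lambda^{-\frac{224-9p}{158p-444}+\kappa}&\frac{389}{79}<p<5,\\
\lambda^{-\frac12+\kappa}&5\le p\le49,\\
\lambda^{-\frac{85p-358}{158p-128}}&49\le p\le\infty,
\end{cases}\tag{1.2}$$
and with $\epsilon$-loss if $\kappa=0$. They obtain the same range on a general torus under the hypothesis
$$\#\mathcal A\lesssim_\epsilon\lambda^{2+\epsilon}\delta.\tag{1.3}$$

The proof in [GMP] is the only one we know of. It imports decoupling [BD], Pezzi's theorem, Huxley's bound in the circle problem [Hu] and Guo's estimate for three-dimensional exponential sums [Gu]. To these it adds a detailed count of caps, a height splitting and a bilinear argument.

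### 1.3. New results

**Theorem 1.1** (Square torus). *Let $\kappa>0$. On the square torus, (1.1) holds, with a constant depending on $p$ and $\kappa$, in each of the following cases:*

- *(a) $2\le p\le4$ and $\delta\ge\lambda^{-1+\kappa}$;*
- *(b) $4<p<5$ and $\delta\ge\lambda^\kappa\min\big(\lambda^{\frac p2-3},\lambda^{-\frac{16-p}{9p-24}}\big)$;*
- *(c) $5\le p\le12$ and $\delta\ge\lambda^{-\frac12+\kappa}$;*
- *(d) $12<p\le\infty$ and $\delta\ge\lambda^{-\frac59}$.*

*For $\kappa=0$ it holds with $\epsilon$-loss.*

**Theorem 1.2** (General torus). *Theorem 1.1 is true on every flat torus, provided that in case (b) one also assumes (1.3) and*
$$\delta\ge\lambda^{-\frac{316-27p}{104(p-2)}+\kappa}.\tag{1.4}$$
*The hypothesis (1.3) always holds if $\delta\ge\lambda^{-5/9}$.*

*Remark 1.3.* Both theorems cover the whole of (1.2). Indeed, $\frac{85p-358}{158p-128}\le\frac{85}{158}<\frac59$, and
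$$3-\frac p2-\frac{316-27p}{104(p-2)}=\frac{(p-4)(235-52p)}{104(p-2)},\qquad
\frac{16-p}{9p-24}-\frac{224-9p}{158p-444}=\frac{(p-4)(432-77p)}{(9p-24)(158p-444)}.$$
Moreover, (1.2) implies (1.4) for $4<p<5$. On the third line of (1.2) this follows from the first identity. On the fourth line, $\frac{224-9p}{158p-444}<\frac59<\frac{316-27p}{104(p-2)}$.

### 1.4. Organization of the paper

We keep the general scheme of [GM] and [GMP]: sort the caps by how many frequencies they can hold, interpolate between $L^4$ and $L^\infty$, and treat large heights through the kernel.

*Section 3* measures each cap by the number of periods in its dual tube. The count of tubes of rank one is a dual form of a count in [GM]. For tubes of rank two, we count pairs of integer vectors with a given Gram matrix. This goes back to Gauss [Ga], Venkov and Pall [Pa]. It underlies Linnik's basic lemma [EMV], and was applied to close pairs on a single sphere in [BRS]. We prove the version we need.

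*Section 4* applies decoupling. Crowded caps cluster around a few rational directions. Decoupling first between clusters and then inside them makes the loss summable, so no bilinear argument is needed. This also reproves Pezzi's theorem in dimension three.

*Section 5* treats large heights by Bourgain's level set form of the Stein–Tomas argument [Bo], as in [BHS] and [GMP]. Like Müller [Mu], we bound the kernel by differencing twice and applying Poisson summation. Müller and Guo take differences along fixed lines, whereas we let them fill a ball. This gives a stronger bound without Guo's further iteration.

*Section 6* proves Theorem 1.1.

*Section 7* proves Theorem 1.2, and is not needed for the square torus.

### 1.5. Limitations of the method

As in [GMP], the range jumps at $p=5$, where a geometric series ceases to converge. Our kernel bound carries no information for $\delta<\lambda^{-5/9}$. The argument of Gauss requires an integral lattice, so for general tori we still appeal to Huxley's theorem, as [GMP] does.

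## 2. Notations and standard tools

*Conventions.* Implicit constants may depend on $\Gamma,p,\kappa,\epsilon$. The number $\epsilon>0$ is arbitrarily small and may change from line to line. The torus carries its probability measure. We may assume that $\lambda$ is large and $\kappa<4/9$. We set
$$H=\lambda\delta,\qquad V=\lambda\delta^2,\qquad N=\lambda^2\delta,$$
so that $H^3=VN$, and $H\ge\lambda^\kappa$ in all cases of Theorem 1.1.

Throughout, $f$ has frequencies in $\mathcal A$ and $\|f\|_2=1$. For $p=4+2s$, the bound (1.1) reads
$$\|f\|_p^p\lesssim H^{1+s}+VN^s.\tag{2.1}$$
We fix a radial Schwartz function $\chi\ge0$ on $\mathbb R^3$ such that $\chi\ge1$ on $B(0,2)$ and $\widehat\chi$ is supported in $B(0,1)$.

*The Stein–Tomas theorem* [St, Ch. IX]. Let $\sigma_\lambda$ be surface measure on the sphere of radius $\lambda$. Then convolution with $\widehat{\sigma_\lambda}$ has norm $\lesssim\lambda^{1/2}$ from $L^{4/3}(\mathbb R^3)$ to $L^4(\mathbb R^3)$. By $TT^*$ and integration in the radius,
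$$\|F\|_{L^4(\mathbb R^3)}^4\lesssim V\|F\|_{L^2(\mathbb R^3)}^4\quad\text{if }\big||\xi|-\lambda\big|\lesssim\delta\text{ on the support of }\widehat F.\tag{2.2}$$

*Decoupling* [BD, Theorem 1.1]. Let $\Omega\subset\mathbb S^2$ be $\rho$-separated, of diameter at most $J\rho$, where $J\ge1$. For $\omega\in\Omega$, let $g_\omega$ be a trigonometric polynomial on $\mathbb T$ whose frequencies satisfy $\big|k/|k|-\omega\big|\lesssim\rho$ and $\big||k|-\lambda\big|\lesssim\lambda\rho^2$. Then
$$\Big\|\sum_\omega g_\omega\Big\|_4^2\lesssim J^\epsilon\sum_\omega\|g_\omega\|_4^2.\tag{2.3}$$
For $J\sim\rho^{-1}$ this is the usual periodic form of the theorem. For smaller $J$ it follows by parabolic rescaling: one dilates the tangential directions by $(J\rho)^{-1}$ and the normal direction by $(J\rho)^{-2}$. The rescaled surfaces are uniformly smooth, with principal curvatures $\sim1$.

*Lattices.* Let $L$ be a lattice and $B$ a symmetric convex body in $\mathbb R^d$. If $L\cap B$ spans $\mathbb R^d$, then
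$$\#(L\cap B)\lesssim\operatorname{vol}(B)/\operatorname{covol}(L).\tag{2.4}$$
Indeed, $dB$ contains a fundamental domain of $L$, whose translates by $L\cap B$ are disjoint subsets of $(d+1)B$. Recall also that the planes spanned by vectors of $\Gamma$ are the planes $u^\perp$ with $u\in\Lambda$ primitive, and that $\Gamma\cap u^\perp$ has covolume $\sim|u|$.

## 3. Counting with caps and tubes

### 3.1. The tube dual to a cap

Fix a parameter $r$ with
$$H^{-1/2}\le r\le\delta^{\kappa/2},\tag{3.1}$$
which is possible since $H\ge\lambda^\kappa\ge\delta^{-\kappa}$. Only the two endpoints will be used. Let $\rho=r\delta$, and note that $\delta\le\lambda\rho^2$.

Choose a maximal $\rho$-separated set of points $\omega_\theta\in\mathbb S^2$, and partition $\mathbb S^2$ into *caps* $\theta\subset B(\omega_\theta,\rho)$. Let $f_\theta$ be the part of $f$ with $k/|k|\in\theta$. Define
$$T_\theta=\{x:\ |x\cdot\omega_\theta|\le\delta^{-1},\ |x\wedge\omega_\theta|\le r\},\qquad m_\theta=\#(\Gamma\cap T_\theta),\qquad W_\theta=\frac1{\delta m_\theta}.$$
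Since $r\le1$, we have $1\lesssim W_\theta\le\delta^{-1}$. One may think of $W_\theta$ as the mean return time of the geodesic with direction $\omega_\theta$ to a ball of radius $r$.

**Lemma 3.1.** *We have $\|f_\theta\|_4^4\lesssim HW_\theta^{-1}\|f_\theta\|_2^4$. If $r=H^{-1/2}$, then also $\|f_\theta\|_\infty^2\lesssim HW_\theta^{-1}\|f_\theta\|_2^2$.*

*Proof.* Choose coordinates with $\omega_\theta=e_3$, and set
$$\phi(x)=\chi(x_1/r,\,x_2/r,\,\delta x_3),\qquad F_y(x)=f_\theta(x)\phi(x-y).$$
A translate of $\frac12T_\theta$ contains at most $m_\theta$ points of $\Gamma$. Hence $\sum_{n\in\Gamma}\phi(x+n)^2\lesssim m_\theta$, and
$$\|F_y\|_{L^2(\mathbb R^3)}^2\lesssim m_\theta\|f_\theta\|_2^2.$$
The frequencies of $F_y$ have the form $k+\eta$, where $k$ is a frequency of $f_\theta$, $|\eta_3|\le\delta$ and $|\eta|\lesssim r^{-1}$. They satisfy
$$\big||k+\eta|^2-|k|^2\big|\lesssim\lambda\delta+\lambda\rho r^{-1}+r^{-2}\lesssim\lambda\delta.$$
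So (2.2) applies, and
$$\|F_y\|_{L^4(\mathbb R^3)}^4\lesssim Vm_\theta\|f_\theta\|_2^2\,\|F_y\|_{L^2(\mathbb R^3)}^2.$$
For $q=2,4$, the average of $\|F_y\|_{L^q(\mathbb R^3)}^q$ over $y\in\mathbb T$ is $\sim|T_\theta|\,\|f_\theta\|_q^q$. Since $Vm_\theta=H/W_\theta$, averaging gives the first bound.

If $r=H^{-1/2}$, the support of $\widehat{F_y}$ has diameter $\lesssim H^{1/2}$, hence volume $\lesssim H\delta=V$. By Cauchy–Schwarz, $|f_\theta(y)|^2\le|F_y(y)|^2\lesssim V\|F_y\|_{L^2(\mathbb R^3)}^2$. This gives the second bound. ∎

### 3.2. Tubes of rank one and two

We call the dimension of the span of $\Gamma\cap T_\theta$ the *rank* of $\theta$. (This is dual to the notion of rank in [GMP].) If the rank is $0$, then $W_\theta=\delta^{-1}$. If it is $3$, then $W_\theta\gtrsim r^{-2}$ by (2.4).

**Lemma 3.2.**

1. *If $\theta$ has rank one, there is a nonzero $w\in\Gamma$ with $|w|\lesssim W_\theta$ and $\big|\omega_\theta-w/|w|\big|\lesssim\rho W_\theta/|w|$.*
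2. *If $\theta$ has rank two, there is a primitive $u\in\Lambda$ with $|u|\lesssim rW_\theta$ and $|u\cdot\omega_\theta|\lesssim r^2\delta W_\theta$. In particular $W_\theta\gtrsim r^{-1}$.*

*Proof.* In the first case, $\Gamma\cap T_\theta=\{jw:|j|\le j_0\}$, with $j_0\sim m_\theta$ and $w\cdot\omega_\theta\ge0$. Since $j_0w\in T_\theta$, we get $|w|\lesssim W_\theta$ and $|w\wedge\omega_\theta|\lesssim r/m_\theta=\rho W_\theta$.

In the second case, the span is a plane $u^\perp$ with $u\in\Lambda$ primitive. By (2.4),
$$m_\theta|u|\lesssim\operatorname{area}(T_\theta\cap u^\perp)\lesssim\min\Big(\frac r\delta,\ \frac{r^2|u|}{|u\cdot\omega_\theta|}\Big),$$
which gives both bounds. ∎

For dyadic $W$, let $\mathcal C_W$ be the set of caps of rank one or two with $W\le W_\theta<2W$ and $W_\theta\le r^{-2}$. Only the values $1\lesssim W\le\min(r^{-2},\delta^{-1})$ occur.

Suppose now that $r=H^{-1/2}$, so that $W\le\min(H,\delta^{-1})\le\lambda^{1/2}$. Let $\mathcal A_W$ be the set of $k\in\mathcal A$ whose direction lies in a rank two cap of $\mathcal C_W$. Since $|u\cdot k|\lesssim\lambda(|u\cdot\omega_\theta|+\rho|u|)$, every $k\in\mathcal A_W$ admits a primitive $u\in\Lambda$ with
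$$|u|^2\lesssim W^2/H\le W,\qquad|u\cdot k|\lesssim W.\tag{3.2}$$

### 3.3. The count on the square torus

**Lemma 3.3.** *Let $b,c,n$ be integers with $c>0$ and $D=cn-b^2>0$. There are $O(D^\epsilon\gcd(b,c))$ pairs $u,k\in\mathbb Z^3$ such that $u$ is primitive and*
$$|u|^2=c,\qquad u\cdot k=b,\qquad|k|^2=n.$$

*Proof. Step 1: pairs which extend to a basis of $\mathbb Z^3$.* Fix $u_0,k_0\in\mathbb R^2\subset\mathbb R^3$ with the prescribed inner products, and let $L=\mathbb Zu_0+\mathbb Zk_0$. This lattice has index $D$ in its dual $L^*\subset\mathbb R^2$. The rotation taking $(u,k)$ to $(u_0,k_0)$ takes $\mathbb Z^3$ to a lattice of the form
$$L+\mathbb Z\,(y,D^{-1/2}),\qquad y\in\mathbb R^2.$$
The class of $y$ modulo $L$ determines this lattice, hence determines $(u,k)$ up to the 24 rotations preserving $\mathbb Z^3$. Since inner products are integers,
$$y\in L^*,\qquad|y|^2\equiv-1/D\pmod1.$$
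If $ty\in L$ for an integer $t$, then $t|y|^2\in\mathbb Z$, so $D\mid t$. Thus $y$ generates $L^*/L$. Any other admissible class is therefore $ty$ for some $t$, and the congruence forces $t^2\equiv1\pmod D$. This leaves $O(D^\epsilon)$ possibilities.

*Step 2: general pairs.* Since $u$ is primitive, the integer points in the plane of $u$ and $k$ have a basis $(u,k')$ such that $k=iu+jk'$ with $0\le i<j$. Then $j^2\mid D$ and $ic\equiv b\pmod j$. There are $O(D^\epsilon)$ choices of $j$. For each, the congruence is insoluble unless $\gcd(c,j)\mid b$, in which case it has $\gcd(c,j)\le\gcd(b,c)$ solutions $i$. Given $i$ and $j$, the Gram matrix of $(u,k')$ is known, and Step 1 applies. ∎

**Corollary 3.4.** *On the square torus, $\#\mathcal A_W\lesssim\lambda^\epsilon W^3$.*

*Proof.* The vectors $u,k$ in (3.2) are not parallel, because $W\le\lambda^{1/2}$. The integer $|k|^2$ takes $O(H)$ values, so
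$$\#\mathcal A_W\lesssim\lambda^\epsilon H\sum_{1\le c\lesssim W^2/H}\ \sum_{|b|\lesssim W}\gcd(b,c).$$
As $c\lesssim W$, the inner sum is $\lesssim\sum_{d\mid c}d\,(1+W/d)\lesssim\lambda^\epsilon W$. ∎

## 4. The approach by decoupling in two steps

Write
$$f=f_{\rm few}+\sum_Wf_W,\qquad f_W=\sum_{\theta\in\mathcal C_W}f_\theta.$$
The caps which make up $f_{\rm few}$ have rank $0$, or rank $3$, or $W_\theta>r^{-2}$. All of them satisfy $W_\theta^{-1}\lesssim\delta+r^2$.

**Proposition 4.1.** *On any torus, and for any $r$ as in (3.1),*
$$\|f_{\rm few}\|_4^4\lesssim\rho^{-\epsilon}H(\delta+r^2),\qquad\|f_W\|_4^4\lesssim HW^{-1+\epsilon}.\tag{4.1}$$
*On the square torus, and for $r=H^{-1/2}$,*
$$\|f_W\|_\infty^2\lesssim HW^{2+\epsilon}.\tag{4.2}$$

The point is that $f_W$ loses only $W^\epsilon$, rather than $\lambda^\epsilon$.

*Proof. The $L^4$ bounds.* By (2.3) with $J=2/\rho$, Lemma 3.1 and orthogonality, we obtain the bound for $f_{\rm few}$, as well as $\|f_W\|_4^4\lesssim\rho^{-\epsilon}H/W$. The latter suffices if $\rho^{-1}\le W^3$. It also suffices if $\mathcal C_W$ contains a cap of rank two, since then $\rho^{-1}\le r^{-1-2/\kappa}\lesssim W^{1+2/\kappa}$ by (3.1) and Lemma 3.2.

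Assume then that $\rho W^3\le1$ and that all caps in $\mathcal C_W$ have rank one. Assign to each of them the direction $\nu=w/|w|$ given by Lemma 3.2, so that
$$|\omega_\theta-\nu|\lesssim\rho W\le W^{-2}.$$
Let $g_\nu$ be the sum of the $f_\theta$ assigned to $\nu$. Distinct directions $\nu$ are $\gtrsim W^{-2}$ apart, because $|w\wedge w'|\gtrsim1$ for non-parallel $w,w'\in\Gamma$. Also $\delta\le\lambda\rho^2\lesssim\lambda W^{-4}$.

We may therefore apply (2.3) to the $g_\nu$ at angular scale $\sim W^{-2}$, with $J\lesssim W^2$. We then apply it inside each $g_\nu$ at scale $\rho$, with $J\lesssim W$. With Lemma 3.1, this gives
$$\|f_W\|_4^2\lesssim W^\epsilon\sum_\nu\|g_\nu\|_4^2\lesssim W^{2\epsilon}\sum_{\theta\in\mathcal C_W}\|f_\theta\|_4^2\lesssim W^{2\epsilon}(H/W)^{1/2}.$$

*The $L^\infty$ bound.* By Lemma 3.2, the number of rank one caps in $\mathcal C_W$ is
$$\lesssim\sum_{0<|w|\lesssim W}(W/|w|)^2\lesssim W^3.$$
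Lemma 3.1 and Cauchy–Schwarz give, on any torus,
$$\|f_W\|_\infty^2\lesssim HW^2+\#\mathcal A_W.\tag{4.3}$$
On the square torus, $\#\mathcal A_W\lesssim\lambda^\epsilon HW^2$ by Corollary 3.4, since $W\le H$. Finally, $\mathcal A_W$ is empty unless $W\gtrsim H^{1/2}\ge\lambda^{\kappa/2}$, so $\lambda^\epsilon$ can be replaced by $W^\epsilon$. ∎

## 5. The approach by exponential sums

In this section the torus is arbitrary. Set
$$Z=\min(\lambda^{7/6}\delta^{-1/2},\,N),\qquad E_\alpha=\{x\in\mathbb T:|f(x)|>\alpha\}.$$
The first term in the minimum is the smaller one exactly when $\delta\ge\lambda^{-5/9}$.

**Proposition 5.1.** *There is a constant $C_0$, depending only on $\Gamma$, such that for $\lambda^{-5/9}\le\delta\le1$ we have $\|f\|_\infty^2\le\#\mathcal A\lesssim N$ and*
$$|E_\alpha|\lesssim V\alpha^{-4}\qquad\text{whenever }\alpha^2\ge C_0Z.$$

We need two lemmas. The first is what allows us to take differences in all directions.

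**Lemma 5.2.** *For any nonzero $a,b\in\mathbb R^3$, the Hessian of $\partial_a\partial_b|y|$ has rank at least two at every $y\ne0$.*

*Proof.* By rotation and homogeneity, we may work at the point $e_3$. The quartic part of the Taylor expansion of $|e_3+z|$ is
$$\tfrac12(z_1^2+z_2^2)z_3^2-\tfrac18(z_1^2+z_2^2)^2.$$
In terms of $G=\frac12(ab^T+ba^T)$, the Hessian $B$ therefore satisfies
$$B_{11}=-3G_{11}-G_{22}+2G_{33},\qquad B_{22}=-G_{11}-3G_{22}+2G_{33},$$
$$B_{33}=2G_{11}+2G_{22},\qquad B_{12}=-2G_{12},\qquad B_{13}=4G_{13},\qquad B_{23}=4G_{23}.$$
Suppose that $B$ has rank at most one. After rotating about $e_3$ and changing the sign of $a$ if necessary, $B=4vv^T$ with $v=(v_1,0,v_3)$. The linear system above is invertible and $G\neq0$, so $v\ne0$. Solving it gives
$$G_{22}=v_1^2+v_3^2,\qquad G_{33}=v_1^2+2v_3^2,\qquad G_{23}=0.$$
Thus the form $z^TGz=(a\cdot z)(b\cdot z)$ is positive definite on the plane $z_1=0$. This is impossible, since that plane contains a nonzero vector orthogonal to $a$. ∎

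**Lemma 5.3.** *Let $\psi$ range over a bounded set of smooth functions supported in $\{\frac12\le|y|\le2\}$. If $1\le M\lesssim\lambda^{5/9}$, then uniformly in $x\in\mathbb R^3$,*
$$S=\sum_{n\in x+\Gamma}\psi(n/M)\,e(\lambda|n|)=O(\lambda^{1/6}M^{5/2}).$$

*Proof.* Let $X=(M^3/\lambda)^{1/9}$. The claim is that $|M^{-3}S|^4\lesssim X^{-6}$, so we may assume $X\ge1$. Note that $X^2/M\le\lambda^{-2/9}$.

*Step 1: differencing.* Let $F$ be a bounded function on $x+\Gamma$ supported in $|n|\le2M$, and let $1\le R\le M$. Averaging over shifts in $\Gamma\cap B(0,R)$ and applying Cauchy–Schwarz gives van der Corput's inequality
$$\Big|M^{-3}\sum_nF(n)\Big|^2\lesssim R^{-3}+\max_{h\in\Gamma,\ 0<|h|\le2R}\Big|M^{-3}\sum_nF(n+h)\overline{F(n)}\Big|.$$
We use it with $R=X$ and then with $R=X^2$. For some nonzero $a,b\in\Gamma$ with $|a|\le2X$ and $|b|\le2X^2$, we get
$$|M^{-3}S|^4\lesssim X^{-6}+M^{-3}|S'|,\qquad S'=\sum_{n\in x+\Gamma}\psi_1(n/M)\,e\big(\tau\Phi(n/M)\big).$$
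Here $\psi_1$ is a cutoff of the same type as $\psi$, and
$$\tau=\frac{\lambda|a||b|}M,\qquad\Phi(y)=\int_{[0,1]^2}\Phi_0\Big(y+\frac{t_1a+t_2b}M\Big)\,dt,\qquad\Phi_0(y)=\partial_{a/|a|}\partial_{b/|b|}|y|.$$
Near the annulus, $\Phi-\Phi_0$ and its derivatives are $O(\lambda^{-2/9})$.

*Step 2: choosing a plane.* By Lemma 5.2, the Hessian of $\Phi_0$ at any point is nondegenerate on some plane. By density, we can take this plane $\Pi$ to be spanned by vectors of $\Gamma$. The triple $(y,a/|a|,b/|b|)$ ranges over a compact set, so a fixed finite list of planes suffices, with a uniform lower bound on the determinant. After splitting $\psi_1$ into $O(1)$ pieces of small support, we may assume that $|\det(\nabla^2\Phi|_\Pi)|\gtrsim1$ near the support of $\psi_1$, for one plane $\Pi$ from the list.

*Step 3: Poisson summation.* Split $S'$ into $O(M)$ sums over cosets $n_0+\Gamma\cap\Pi$. By Poisson summation, each is
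$$\lesssim M^2\sum_{\xi\in(\Gamma\cap\Pi)^*}\Big|\int_{n_0/M+\Pi}\psi_1(y)\,e\big(\tau\Phi(y)-M\xi\cdot y\big)\,dy\Big|.$$
By stationary phase [St, Ch. VIII], the integrals are $O(\tau^{-1})$ uniformly in $\xi$. If $|\xi|$ exceeds a large multiple of $\tau/M$, they are $O((M|\xi|)^{-3})$ by integration by parts. Each coset thus contributes $O(M^2\tau^{-1}+\tau)$, and
$$M^{-3}|S'|\lesssim\frac1\tau+\frac\tau{M^2}\lesssim\frac M\lambda+\frac{\lambda X^3}{M^3}.$$
The last term equals $X^{-6}$. The previous one is $\lesssim X^{-6}=\lambda^{2/3}M^{-2}$, because $M\lesssim\lambda^{5/9}$. ∎

*Proof of Proposition 5.1. The kernel.* The function $\mu=\delta^{-2}\chi(\cdot/\delta)*\sigma_\lambda$ is nonnegative, and $\mu\ge1$ on $\mathcal A$. Since $\widehat{\sigma_\lambda}(x)=2\lambda\sin(2\pi\lambda|x|)/|x|$, Poisson summation gives
$$K(x):=\sum_{k\in\Lambda}\mu(k)e(k\cdot x)=c_\Gamma H\sum_{n\in x+\Gamma}\widehat\chi(\delta n)\frac{\sin(2\pi\lambda|n|)}{|n|}.$$
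Using a smooth dyadic partition of unity, write $K=K_0+K_1$. Here $K_0$ collects the terms with $|n|\lesssim1$, and $K_1$ collects the pieces $|n|\sim M$ with $1\le M\lesssim\delta^{-1}$. By Lemma 5.3,
$$\|K_1\|_\infty\lesssim\sum_M\frac HM\lambda^{1/6}M^{5/2}\lesssim\lambda^{7/6}\delta^{-1/2}=Z.$$
In particular, $\|f\|_\infty^2\le\#\mathcal A\le K(0)\lesssim H\lambda+Z\lesssim N$.

The kernel $K_0$ is the periodization of $\delta\,\widehat{\sigma_\lambda}$ times a cutoff. This cutoff has bounded support, and its Fourier transform is bounded in $L^1$. By the Stein–Tomas theorem, convolution with $K_0$ has norm $\lesssim\delta\lambda^{1/2}=V^{1/2}$ from $L^{4/3}(\mathbb T)$ to $L^4(\mathbb T)$.

*The level sets.* Let $g=\mathbf 1_{E_\alpha}f/|f|$. Then
$$\alpha^2|E_\alpha|^2\le|\langle f,g\rangle|^2\le\|P_{\lambda,\delta}g\|_2^2\le\langle K*g,g\rangle\lesssim V^{1/2}|E_\alpha|^{3/2}+Z|E_\alpha|^2.$$
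If $\alpha^2\ge C_0Z$ with $C_0$ large, the last term is absorbed by the left-hand side. ∎

## 6. Proof of the main theorem

*Case (a).* Take $r=\delta^{\kappa/2}$, so that $\rho\ge\delta^2$. Then (4.1) gives $\|f_{\rm few}\|_4^4\lesssim H$, and
$$\|f\|_4\lesssim H^{1/4}\Big(1+\sum_WW^{(\epsilon-1)/4}\Big)\lesssim H^{1/4}.$$
Interpolation with $L^2$ gives the result for $2\le p\le4$.

*Large heights.* The case $p=\infty$ is contained in Proposition 5.1, so let $p=4+2s$ with $0<s<\infty$. If $\delta\ge\lambda^{-5/9}$, set $\alpha_0=(C_0Z)^{1/2}$. Otherwise, set $\alpha_0=\|f\|_\infty$. In both cases
$$\alpha_0^2\lesssim\lambda^\epsilon Z.$$
In the second case this follows from (1.3). That bound holds on the square torus because $|k|^2$ takes $O(H)$ values, $k_3$ takes $O(\lambda)$ values, and $k_1^2+k_2^2$ determines $(k_1,k_2)$ up to $O(\lambda^\epsilon)$ choices.

Integrating the bound of Proposition 5.1 over $\alpha_0\le\alpha\le\|f\|_\infty$, we obtain
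$$\|f\|_p^p\lesssim VN^s+\big\|\min(|f|,\alpha_0)\big\|_p^p.\tag{6.1}$$

*Case (d).* For $\alpha\le\alpha_0$, let $\delta'=\delta(\alpha_0/\alpha)^4\ge\delta$, so that $\alpha^2=C_0\lambda^{7/6}\delta'^{-1/2}$. Then
$$\alpha^4|E_\alpha|\lesssim\lambda\delta'^2=V(\alpha_0/\alpha)^8.$$
If $\delta'\le1$, this is Proposition 5.1 for the wider window $\delta'$. If $\delta'>1$, it follows from case (a). Since $p>12$, integration shows that the last term of (6.1) is $\lesssim V\alpha_0^{p-4}\lesssim VN^s$.

*Cases (b) and (c).* Take $r=H^{-1/2}$, and use
$$\min(|f|,\alpha_0)\le\min(|f_{\rm few}|,\alpha_0)+\sum_W\min(|f_W|,\alpha_0).$$
We estimate each summand by $\|g\|_p^p\le\|g\|_4^4\|g\|_\infty^{2s}$ and Proposition 4.1.

*Contribution of $f_{\rm few}$.* We have
$$\|\min(|f_{\rm few}|,\alpha_0)\|_p^p\lesssim\lambda^\epsilon(V+1)Z^s.$$
If $V\ge1$, then $Z\le\lambda^{-1/12}N$, and this is $\lesssim VN^s$. If $V<1$, we are in case (b), where
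$$\frac{Z^s}{H^{1+s}}=\min\Big(\delta^{-1}\lambda^{\frac p2-3},\ \big(\delta^{-1}\lambda^{-\frac{16-p}{9p-24}}\big)^{1+\frac{3s}2}\Big)\le\lambda^{-\kappa}.\tag{6.2}$$
The contribution is then $\lesssim H^{1+s}$.

*Contribution of the $f_W$.* In case (b) we have $s<\frac12$, and
$$\|f_W\|_p^p\lesssim H^{1+s}W^{2s-1+\epsilon}.$$
The $p$-th roots form a convergent geometric series, so $\big(\sum_W\|f_W\|_p\big)^p\lesssim H^{1+s}$.

In case (c) we have $s\ge\frac12$, and
$$\|\min(|f_W|,\alpha_0)\|_p^p\le\|f_W\|_4^4\,\|f_W\|_\infty\,\alpha_0^{2s-1}\lesssim\lambda^\epsilon H^{3/2}N^{s-1/2}=\lambda^\epsilon V^{1/2}N^s.$$
There are $O(\log\lambda)$ values of $W$, and $V\ge\lambda^{2\kappa}$, so the total is $\lesssim VN^s$. This proves (2.1).

*The case $\kappa=0$.* Apply the above to the same function $f$, with the wider window $\min(1,\lambda^\epsilon\delta)$. This completes the proof of Theorem 1.1. ∎

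## 7. Extension to general tori

The square lattice was used only in cases (b) and (c), through (1.3) and Corollary 3.4. The bound (1.3) is now either assumed or given by Proposition 5.1. It served only to ensure $\|f\|_\infty^2\lesssim\lambda^\epsilon N$, which remains true when the window is widened.

It remains to replace Corollary 3.4. Following the idea of [GMP, Section 3], we reduce to a planar problem. Let $\vartheta=131/416<0.315$. We use Huxley's theorem [Hu] for ellipses of bounded eccentricity, in the following form. If a planar lattice $L$ has covolume $1/D$ and comparable successive minima, then, uniformly in $L$,
$$\#(L\cap B(0,t))=\pi Dt^2+O\big((1+Dt^2)^{\vartheta+\epsilon}\big).\tag{7.1}$$

**Lemma 7.1.** *Let $U=WH^{-1/2}$. On any torus,*
$$\#\mathcal A_W\lesssim\lambda^\epsilon(W^3+Y),\qquad\text{where }Y=\lambda^{2\vartheta}H^{1/2}U^{2+\vartheta}.$$

*Proof. Step 1: fixed $u$.* Project the $k\in\mathcal A$ which satisfy (3.2) orthogonally onto $u^\perp$. Each fiber has $O(W/|u|^2)$ points. The projections $y$ belong to the dual of $\Gamma\cap u^\perp$, and satisfy
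$$|y|^2=\lambda^2+O(W^2/|u|^2).$$
Let $(h,h')$ be a reduced basis of $\Gamma\cap u^\perp$, so that $|h|\le|h'|\sim|u|/|h|$. Choose a positive integer $q(u)\sim|u|/|h|^2$. The points $y$ also belong to the dual of $\mathbb Zq(u)h+\mathbb Zh'$. This lattice has comparable successive minima, and $D\sim q(u)|u|$. By (7.1), the number of $k$ is
$$\lesssim\lambda^\epsilon q(u)\frac W{|u|^2}\Big(\frac{W^2}{|u|}+(\lambda^2|u|)^\vartheta\Big).$$

*Step 2: summing over $u$.* If $|u|\sim R$, then $h$ is primitive and $|h|\lesssim R^{1/2}$. The lattice $\Lambda\cap h^\perp$ has covolume $\sim|h|$ and minimum $\gtrsim1$. It therefore has $O(R+R^2/|h|)=O(R^2/|h|)$ points of norm $\lesssim R$. Hence
$$\sum_{|u|\sim R}q(u)\lesssim\sum_{0<|h|\lesssim R^{1/2}}\frac R{|h|^2}\cdot\frac{R^2}{|h|}\lesssim\lambda^\epsilon R^3.$$
Summing over dyadic $R\lesssim U$ gives the bound $\lambda^\epsilon\big(W^3+WU(\lambda^2U)^\vartheta\big)$, as claimed. ∎

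*Proof of Theorem 1.2.* We need only consider $1\lesssim U\le H^{1/2}$, since $\mathcal A_W$ is empty otherwise.

If $H\ge\lambda^{0.47}$, then
$$\frac Y{HW^2}\le\lambda^{2\vartheta}H^{(\vartheta-3)/2}\le1.$$
So (4.2) follows from (4.3) as before, and Section 6 applies unchanged.

If $H<\lambda^{0.47}$, only case (b) is at issue. By (4.1), (4.3) and Lemma 7.1, the bound for $\|f_W\|_p^p$ acquires the extra term $\lambda^\epsilon H^{1/2}U^{-1}Y^s$. This is a monomial in $U$, and there are $O(\log\lambda)$ values of $W$. It therefore suffices to gain a power of $\lambda$ over $H^{1+s}$ at the two endpoints.

At $U=H^{1/2}$ the term is $\lambda^\epsilon Y^s$, and
$$Y\le\lambda^{0.63}H^{1.66}\le\min(\lambda^{5/3}H^{-1/2},\lambda H)=Z.$$
The gain then comes from (6.2). At $U=1$ the term is
$$\lambda^{\epsilon+2\vartheta s}H^{\frac{1+s}2}=\lambda^\epsilon H^{1+s}\Big(\delta^{-1}\lambda^{-\frac{316-27p}{104(p-2)}}\Big)^{\frac{1+s}2},$$
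and the gain comes from (1.4). ∎
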